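\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\jj}{\mathtt j}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Reducible KAM tori for the resonant NLS]{Reducible KAM tori for the resonant Non Linear Schr\"odinger equation: a short proof}
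\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of M.~Procesi and C.~Procesi on small reducible quasi-periodic solutions of the completely resonant NLS on $\T^d$, in any dimension and for any degree of the non-linearity. The T\"oplitz property needed for the second Melnikov conditions is not carried through the iteration: we read it off from the conjugacy equation. No spectral analysis of the normal form is required, and the resulting set of amplitudes has asymptotically full measure.
\end{abstract}

\keywords{KAM theory for PDEs, quasi-periodic solutions, reducibility}
\subjclass[2020]{37K55, 35Q55}
\maketitle

\section{Introduction}

We study small quasi-periodic solutions of the completely resonant NLS
\begin{equation}\label{nls}
\ii u_t-\Delta u=\mathtt k|u|^{2q}u+\partial_{\bar u}G(|u|^2),\qquad u=u(t,\varphi),\quad \varphi\in\T^d .
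\end{equation}
The integers $d,q\ge1$ are arbitrary, $\mathtt k=\pm1$, and $G$ is real analytic near the origin, where it vanishes to order at least $q+2$.

Choose $n$ \emph{tangential sites} $S=\{\jj_1,\dots,\jj_n\}\subset\Z^d$. The linear solutions with Fourier support in $S$ are periodic in time. The Birkhoff approximation adds to the quadratic Hamiltonian the resonant monomials of degree $2q+2$. For $S$ \emph{generic}, that is, outside an algebraic hypersurface (Definition \ref{generic}), it turns these solutions into
\begin{equation}\label{birk}
\sum_{i=1}^n\sqrt{\xi_i}\,e^{\ii t(|\jj_i|^2+\omega_i^{(1)}(\xi))}e^{\ii \jj_i\cdot\varphi},
\end{equation}
where\footnote{In \cite{PP3} the factor $-\mathtt k/(q+1)$ is normalised to $1$ and a common term is subtracted from all the frequencies, which amounts to multiplying $u$ by a phase $e^{\ii ct}$. We keep the frequencies of \eqref{nls} itself.}
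\begin{equation}\label{ome1}
\omega^{(1)}:=-\frac{\mathtt k}{q+1}\nabla A,\qquad
A(\xi):=\sum_{\alpha\in\mathbb N^n,\ |\alpha|=q+1}\binom{q+1}{\alpha}^2\xi^\alpha .
\end{equation}
Set $\jj^{(2)}:=(|\jj_i|^2)_{i\le n}$ and $J\varphi:=(\jj_i\cdot\varphi)_{i\le n}$. We prove that most of the solutions \eqref{birk} persist.

\begin{theorem}\label{main}
Let $S$ be generic. There are $c,C>0$ such that, for all small $\e>0$, there is a compact set $\mathcal O_\infty\subset[\e^2/2,\e^2]^n$ with
$$\meas\mathcal O_\infty\ge(1-C\e^c)(\e^2/2)^n$$
which parametrizes bijectively a family of quasi-periodic solutions $u_\xi=U_\xi(\omega(\xi)t+J\varphi)$ of \eqref{nls}. The function $U_\xi$ is analytic on $\T^n$, the components of $\omega(\xi)$ are rationally independent, and
$$\sup_{\theta}\Big|U_\xi(\theta)-\sum_i\sqrt{\xi_i}\,e^{\ii\theta_i}\Big|\le\e^2,\qquad
|\omega(\xi)-\jj^{(2)}-\omega^{(1)}(\xi)|\le\e^{2q+1}.$$
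Each $u_\xi$ spans a reducible KAM torus (Definition \ref{reducible}). The blocks have dimension at most $2n$, and all but finitely many are self-adjoint.
\end{theorem}

With a set of measure of order $\e^{2n}$, this is the main theorem of M.~Procesi and C.~Procesi \cite{PP3}. The cubic equation had been treated by KAM methods in \cite{KP} for $d=1$, in \cite{GXY} for $d=2$ and in \cite{PP2} for all $d$. Existence without reducibility is the domain of the multiscale method \cite{CW,Bo}, which Wang \cite{W} applied to the resonant NLS for all $d$ and $q$. For recent progress on infinite-dimensional tori when $d=1$ see \cite{BP}.

Reducibility for $d>1$ requires infinitely many second Melnikov conditions at every step. Eliasson and Kuksin \cite{EK} reduced them to finitely many by propagating a T\"oplitz--Lipschitz property along the iteration, and the quasi-T\"oplitz functions of \cite{PX} serve the same purpose. The proof in \cite{PP3} rests on the quasi-T\"oplitz calculus and the KAM scheme of \cite{PP2}, and on the combinatorial normal form theorem of \cite{PP1}. To these it adds a Fitting decomposition of the normal form over a field of algebraic functions, and a second graph which records the resonances among the eigenvalues.

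The present proof uses none of these results. They are replaced by three observations.

\smallskip
\noindent 1) \emph{The T\"oplitz property comes for free.} In the original variables the linearized operator is a diagonal matrix plus a convolution. Where two pieces of the diagonal look alike, the conjugacy equation forces the corresponding blocks of the normal form to be almost similar (Lemma \ref{compare}). So the iteration can be run in a plain weighted $\ell^1$ norm.

\noindent 2) \emph{Generic blocks have at most $2n$ vertices, however long the edges.} We put in one block all modes joined by resonances of length at most $\Lambda$. A few lines of linear algebra bound the size of the blocks independently of $\Lambda$ (Proposition \ref{normal}).

\noindent 3) \emph{No eigenvalue has to be studied.} By 2) we may take $\Lambda$ large compared with the coefficients of the normal form. After its rows are normalised, every small divisor is then close to an explicit diagonal matrix. One estimate covers all of them, with no distinction between elliptic, hyperbolic and Jordan blocks (Proposition \ref{melnikov}).

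\smallskip
The other ingredients are known ideas, which we prove in the form needed. The resonance graph and the phase shift come from \cite{PP1}, and the idea of enlarging the graph from \cite{PP3}. The Newton scheme on the space-time lattice follows \cite{CW,Bo,W}; bounded blocks and diagonal dominance also appear in \cite{W}. Coupling a Newton scheme with the reduction of the linearized operator is as in \cite{JO,BBM}. For travelling waves and momentum preserving matrices see \cite{BFM,FG} and, for the NLS, \cite{HLMP}. Lemma \ref{count} is a version of the cuts of \cite{PX}. Measure estimates through higher derivatives, and through determinants, are used in \cite{Ru,EGK,PP3}. The coordinates of \S\ref{secred} are in the spirit of \cite{BB}.

\section{The Hamiltonian setting}

Fix $a>0$ and $p>d/2$. The phase space is
$$\cH:=\Big\{u=\sum_{k\in\Z^d}u_ke^{\ii k\cdot\varphi}\ :\ \sum_k|u_k|^2e^{2a|k|}(1+|k|)^{2p}<\infty\Big\},$$
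regarded as a real space with symplectic form $\varpi=\ii\sum_kdu_k\wedge d\bar u_k$. It splits as $\cH_S\oplus\cH_{S^c}$ according to the Fourier support, where $S^c:=\Z^d\setminus S$. Our notion of reducibility is that of \cite{PP3}.

\begin{definition}\label{reducible}
An invariant torus is a \emph{reducible KAM torus} if near it there are analytic symplectic coordinates $(\theta,Y,z)\in\T^n\times\R^n\times\cH_{S^c}$ with the following properties. The torus is $\{Y=0,\ z=0\}$ and carries the flow $\dot\theta=\omega$. The linearized equation for $w=(z,\bar z)$ is $\dot w=\ii\Omega w$, where $\Omega$ is independent of $\theta$ and block diagonal, with blocks of uniformly bounded dimension.
\end{definition}

\begin{definition}\label{generic}
For a symmetric $n\times n$ matrix $Q$ put $\langle Q\rangle:=\sum_{i,h}Q_{ih}\,\jj_i\cdot\jj_h$. We call $S$ \emph{$\mathtt h$-generic} if $\langle Q\rangle\ne0$ for every $Q\neq0$ with integer entries of modulus at most $\mathtt h$. In Theorem \ref{main}, \emph{generic} means $\mathtt h$-generic for a number $\mathtt h=\mathtt h(n,q)$ fixed in \S\ref{secprop}.
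\end{definition}

Thus $S$ only has to avoid finitely many quadrics. Conditions of this type are among those of \cite{PP1}.

Unless otherwise stated, the constants $C$ and those in $O(\cdot)$ depend only on $d,n,q,S,G,a,p$, and $\e$ is small in terms of these data. On $\Z^n$, with basis $e_i$, we use the $\ell^1$ norm and the linear maps
$$\eta(\ell):=\sum_i\ell_i,\qquad\pi(\ell):=\sum_i\ell_i\jj_i,\qquad\hat\ell:=(\ell,\pi(\ell),\eta(\ell))\in\Z^{n+d+1}.$$

\subsection{Travelling waves}
Put $u=\e v$, $v^+=v$, $v^-=\bar v$ and $\mu:=\e^{2q}$. Equation \eqref{nls} becomes
\begin{equation}\label{scaled}
-\ii\partial_tv^\s=\s\big(-\Delta+\mu\,g(v^+v^-)\big)v^\s,\qquad\s=\pm1,
\end{equation}
where $g(y):=-\mathtt ky^q-\mu^{-1}G'(\e^2y)=-\mathtt ky^q+O(\e^2)$ on bounded subsets of $\Co$. Our parameters are the amplitudes $b_i:=\sqrt{\xi_i}/\e$, so that $b\in I:=[2^{-1/2},1]^n$.

Let $\Gamma:=\Z^n\times\Z^d\times\{\pm1\}$. A \emph{vertex} $x=(\nu_x,k_x,\s_x)\in\Gamma$ labels the monomial $e^{\ii(\nu_x\cdot\theta+k_x\cdot\varphi)}$ in the component $\s_x$. Its \emph{energy} is the integer
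$$E(x):=\s_x|k_x|^2-\jj^{(2)}\cdot\nu_x,\qquad E(-x)=-E(x).$$
Two vertices lie in the same \emph{sector} if $x-y=\hat\ell$ for some $\ell\in\Z^n$, and then $|x-y|:=|\ell|$. This expresses the conservation of mass and momentum. One sector is $\Gamma_0:=\{\hat\ell:\eta(\ell)=\pm1\}$. By \emph{translations} we mean the maps $x\mapsto x+(\nu,0,0)$, $\nu\in\Z^n$. We write $E$, $\Sigma$ and $\zeta\cdot\nu$ for the diagonal matrices with entries $E(x)$, $\s_x$ and $\zeta\cdot\nu_x$.

We look for solutions of the form
$$v^\s=W^\s(\omega t+J\varphi),\qquad W^\s(\theta)=\sum_{\eta(\ell)=\s}W_{\hat\ell}\,e^{\ii\ell\cdot\theta},\qquad\omega=\jj^{(2)}+\mu\lambda .$$
The unknowns are $\lambda$ and the vector $W$, indexed by $\Gamma_0$. Equation \eqref{scaled} reads
\begin{equation}\label{eqW}
\mathcal F(W,\lambda):=D_\lambda W+f(W)=0,
\end{equation}
where $D_\lambda:=\mu^{-1}E-\lambda\cdot\nu$ and $f(W)^\s:=\s g(W^+W^-)W^\s$. We always take $W$ \emph{even}, $W_{-x}=W_x$, and then $\mathcal F(W,\lambda)$ is odd. If $W$ and $\lambda$ are also real, then $W^-=\overline{W^+}$ and \eqref{eqW} gives a solution of \eqref{nls}.

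The linearization of \eqref{scaled} is $-\ii\dot h=\mathcal L(\omega t)h$, where $h=(h^+,h^-)$ and $\mathcal L(\theta)$ is $-\Sigma\Delta$ plus a multiplication operator. The matrix of $\ii\omega\cdot\partial_\theta+\mathcal L(\theta)$ on $\Gamma$ is $\mu(D_\lambda+V(W))$. Here $V(W)$ vanishes between different sectors and
\begin{equation}\label{defV}
V(W)_{xy}=\s_x\,\mathtt v_\ell\qquad\text{if }x-y=\hat\ell,
\end{equation}
the $\mathtt v_\ell$ being the Fourier coefficients of the even function
$$g(W^+W^-)+g'(W^+W^-)\big(W^+W^-+(W^+)^2+(W^-)^2\big).$$
The restriction of $V(W)$ to $\Gamma_0$ is the differential of $f$ at $W$.

\subsection{Functional setting}
Let $\cW_s$ be the space of vectors on $\Gamma_0$, and $\cM_s$ the space of translation invariant matrices on $\Gamma$ vanishing between different sectors, with finite norms
$$\|W\|_s:=\sum_\ell e^{s|\ell|}|W_{\hat\ell}|,\qquad\|X\|_s:=\sum_\ell e^{s|\ell|}\sup_{x-y=\hat\ell}|X_{xy}| .$$
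Then $\cM_s$ is a Banach algebra acting on $\cW_s$, and $\|X\|_0$ bounds the $\ell^2$ operator norm $\|X\|$. On any fixed ball the maps $f:\cW_s\to\cW_s$ and $V:\cW_s\to\cM_s$ are analytic and bounded, uniformly in small $\e$. For $0<\kappa\le s$ we have
$$\|(\zeta\cdot\nu)W\|_{s-\kappa}\le\kappa^{-1}|\zeta|\,\|W\|_s,\qquad\|[\zeta\cdot\nu,X]\|_{s-\kappa}\le\kappa^{-1}|\zeta|\,\|X\|_s .$$
On each sector $D_\lambda$ grows at most quadratically. Identities containing it are identities between operators on the rapidly decreasing sequences of each sector.

Put $X^\flat_{xy}:=X_{-x,-y}$ and $X^\dagger:=\Sigma X^T\Sigma$. We call a matrix $X$
\begin{itemize}
\item \emph{Hamiltonian} if $X^\flat=-X$ and $X^\dagger=X$;
\item a \emph{generator} if $X^\flat=X$ and $X^\dagger=-X$;
\item \emph{symplectic} if $X^\flat=X$ and $X^\dagger=X^{-1}$.
\end{itemize}
The matrices $D_\lambda$ and $V(W)$ are Hamiltonian. The exponential of a generator is symplectic. A symplectic matrix preserves the parity of vectors, and conjugates Hamiltonian matrices to Hamiltonian matrices.

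A matrix $X\in\cM_s$ represents multiplication by a family of operators $X(\theta)$ acting on pairs $(h^+,h^-)$. The $\ell$-th Fourier coefficient of $X(\theta)$ shifts $k$ by $\pi(\ell)$. Hence, if
$$s\ge s_*:=1+a\max_i|\jj_i|,$$
then $X(\theta)$ is bounded on $\cH\times\cH$ and analytic in $\theta$, for every value of $p$. Let $\Phi$ be symplectic with real entries and let $\theta$ be real. The identity $\Phi^\flat=\Phi$ says that $\Phi(\theta)$ preserves the subspace $\{h^-=\overline{h^+}\}$, which we identify with $\cH$. The identity $\Phi^\dagger=\Phi^{-1}$ says that it preserves the form $\ii(\Sigma h,h')_{L^2}$, which equals $\varpi$ there. So $\Phi(\theta)$ is a linear symplectic map of $\cH$.

\section{Properties of the normal form}\label{secprop}

This section contains the two statements on which the algorithm relies. Their proofs are in \S\ref{secnf}. Let $\Lambda\ge2q+2$ be an integer.

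\begin{definition}
Join two vertices $x\neq y$ of the same sector by an edge if $E(x)=E(y)$ and $|x-y|\le\Lambda$. The connected components of this graph are the \emph{blocks}. We write $B(x)$ for the block of $x$, and $X_B$ for the restriction of a matrix $X$ to $B\times B$.
\end{definition}

Translations and the map $x\mapsto-x$ permute the blocks. We shall solve \eqref{eqW} and make its linearization block diagonal at the same time.

\begin{definition}
An \emph{approximate solution} is a quadruple $\cX=(W,\lambda,\Phi,Z)$ in $\cW_s\times\Co^n\times\cM_s\times\cM_s$, with $W$ even, $\Phi$ symplectic, and $Z$ Hamiltonian and block diagonal. Its \emph{normal form} is $N:=D_\lambda+Z$, and its \emph{errors} are
\begin{equation}\label{errors}
F:=\mathcal F(W,\lambda),\qquad R:=\Phi^{-1}(D_\lambda+V(W))\Phi-N .
\end{equation}
We put $\err_s\cX:=\|F\|_s+\|R\|_s$, and write $\|\cX\|_s$ for the sum of the four norms.
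\end{definition}

The solutions \eqref{birk} correspond to $\cX^\circ=(W^\circ,\lambda^\circ,1,Z^\circ)$, defined as follows. We set $W^\circ_{\pm\hat e_i}=b_i$, the other entries being zero, and $\lambda^\circ=\omega^{(1)}(b_1^2,\dots,b_n^2)$. Let $f^\circ,V^\circ$ be $f(W^\circ),V(W^\circ)$ computed with $G=0$. Then $Z^\circ$ is the block diagonal part of $V^\circ$. All entries of $\cX^\circ$ are polynomials in $b$. Let $\cU_0$ be the $\frac1{10}$-neighbourhood of $I$ in $\Co^n$.

\begin{proposition}\label{normal}
There is $\mathtt h$, depending only on $n$ and $\Lambda$, such that the following holds for every $\mathtt h$-generic $S$.

\noindent i) {\bf Bounded blocks:} every block has at most $2n$ vertices, hence diameter at most $2n\Lambda$. Up to translation, only finitely many blocks contain vertices of both signs.

\noindent ii) {\bf The special block:} the set $B_0:=\{\pm\hat e_1,\dots,\pm\hat e_n\}$ is a block.

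\noindent iii) {\bf Normal blocks:} on a block which is not a translate of $B_0$, the map $x\mapsto\s_xk_x$ is injective and takes values in $S^c$.

\noindent iv) {\bf Smallness:} there is an approximate solution $\cX_0$, holomorphic in $b\in\cU_0$ and real for real $b$, with $\|\cX_0-\cX^\circ\|_{s_*+1}+\err_{s_*+1}\cX_0\le C\e^2$.
\end{proposition}

\begin{definition}\label{divisors}
The \emph{divisors} of $N=D_\lambda+Z$ are the following linear maps.
\begin{itemize}
\item The scalars $\mu^{-1}\jj^{(2)}\cdot\ell+\lambda\cdot\ell=\mu^{-1}\omega\cdot\ell$, for $\ell\in\Z^n\setminus\{0\}$. The \emph{order} is $|\ell|$.
\item The matrices $N_B$, for the blocks $B\ne B_0$ of $\Gamma_0$. The order is $\min_{x\in B}|\nu_x|$.
\item The maps $T_{BB'}:X\mapsto N_BX-XN_{B'}$ on $B\times B'$ matrices, for distinct blocks $B,B'$ of one sector. The order is the distance from $B$ to $B'$.
\end{itemize}
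We write $\sv(T)$ for the least singular value of a divisor $T$, in the Euclidean norm.
\end{definition}

\begin{proposition}[Melnikov conditions]\label{melnikov}
Let $r:=8qn^2$. There are $\Lambda\ge 2q+2$ and $c_0>0$, depending only on $n$ and $q$, with the following property. Let $S$ be as in Proposition \ref{normal} and $\mu\le1/\Lambda$. Suppose that each entry of $\lambda$ and $Z$ is a real function of $b$, within $c_0$ in $C^r(I)$ of the corresponding entry of $\lambda^\circ$ or $Z^\circ$. Then every divisor $T$ satisfies
$$\meas\{b\in I:\sv(T(b))\le t\}\le Ct^{1/r}\qquad\text{for all }t>0 .$$
\end{proposition}

This fixes $\Lambda$, and with it the number $\mathtt h$ of Definition \ref{generic}.

\section{A KAM theorem}

\subsection{One step of the algorithm}

\begin{lemma}\label{step}
Let $b\in\cU_0$ and $s_*\le s-2\kappa<s\le s_*+1$. Let $K$ exceed a suitable constant, and let $\gamma\le\min(\kappa,1/K)$ and $\delta\le\gamma^4$. Suppose that $\|\cX-\cX^\circ\|_s\le\e$, that $\err_s\cX\le\delta$, and that $\sv(T)\ge\gamma/2$ for all divisors of order at most $K$. Then there is an approximate solution $\cX_+$ with
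$$\|\cX_+-\cX\|_{s-2\kappa}\le C\gamma^{-3}\delta,\qquad\err_{s-2\kappa}\cX_+\le C\gamma^{-5}\delta\,(\delta+e^{-K\kappa}).$$
The construction preserves reality and holomorphic dependence on $b$.
\end{lemma}

\begin{proof}
The blocks have bounded size and diameter, so the weights in our norms vary by a bounded factor over a block or a pair of blocks. Hence inverting the divisors of order at most $K$, block by block, costs a factor $C/\gamma$ in these norms.

\emph{The torus.} For $\zeta\in\Co^n$ consider the odd vector
$$\psi:=\Phi^{-1}\big((\zeta\cdot\nu)W-F\big).$$
The linear map $\zeta\mapsto\big((\Phi^{-1}(\zeta\cdot\nu)W)_{\hat e_i}\big)_{i\le n}$ is $\diag(b_i)+O(\e)$. So there is a unique $\zeta$ for which $\psi$ vanishes at all the $\hat e_i$, and then by oddness on $B_0$. We have $|\zeta|\le C\delta$ and $\|\psi\|_{s-\kappa}\le C\gamma^{-1}\delta$.

Let $\Pi$ be the projection onto the blocks $B\neq B_0$ of $\Gamma_0$ which meet $\{|\nu_x|\le K\}$. Put
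$$\psi':=N^{-1}\Pi\psi,\qquad h:=\Phi\psi',\qquad W_+:=W+h,\qquad\lambda_+:=\lambda+\zeta .$$
The vectors $\psi'$ and $h$ are even, with norm at most $C\gamma^{-2}\delta$ in $\cW_{s-\kappa}$. By \eqref{errors} we have $(D_\lambda+V(W))h=\Phi(\Pi\psi+R\psi')$. Therefore
$$F_+=\Phi\big(R\psi'-(1-\Pi)\psi\big)-(\zeta\cdot\nu)h+\big(f(W+h)-f(W)-V(W)h\big).$$
The vector $(1-\Pi)\psi$ is supported in $\{|\nu_x|>K\}$, and the other terms are quadratic. Thus $\|F_+\|_{s-2\kappa}\le C\gamma^{-4}\delta(\delta+e^{-K\kappa})$.

\emph{The linearized operator.} We have $\Phi^{-1}(D_{\lambda_+}+V(W_+))\Phi=N'+R'$, where
$$N':=D_{\lambda_+}+Z,\qquad R':=R+\Phi^{-1}\big((V(W_+)-V(W))\Phi-[\zeta\cdot\nu,\Phi]\big).$$
The matrix $R'$ is Hamiltonian and $\|R'\|_{s-\kappa}\le C\gamma^{-2}\delta$. Split it as $R'_{\rm ker}+R'_{\rm rg}+R'_{>K}$, according to whether the two blocks of an entry are equal, distinct at distance at most $K$, or at distance greater than $K$.

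The divisors of $N'$ of order at most $K$ differ from those of $N$ by at most $CK\delta\le\gamma/4$. So the homological equation
$$[N',X]=-R'_{\rm rg}$$
has a unique solution supported on the pairs of distinct blocks at distance at most $K$. By uniqueness $X$ is translation invariant and is a generator. Moreover $\|X\|_{s-\kappa}\le C\gamma^{-3}\delta\le1$. Put $\Phi_+:=\Phi e^X$ and $Z_+:=Z+R'_{\rm ker}$. Since $\frac d{dt}e^{-tX}N'e^{tX}=-e^{-tX}R'_{\rm rg}e^{tX}$, we find
$$R_+=R'_{>K}+\big(e^{-X}R'e^X-R'\big)-\int_0^1\big(e^{-tX}R'_{\rm rg}e^{tX}-R'_{\rm rg}\big)\,dt .$$
Thus $\|R_+\|_{s-2\kappa}\le C\gamma^{-2}\delta e^{-K\kappa}+C\gamma^{-5}\delta^2$. All the operations used are analytic and have real coefficients.
\end{proof}

\subsection{The iteration}
Set $\beta:=r(n+1)(d+3)$ and $\tau:=\beta^{d+3}$. For $m\ge0$ let
$$\delta_m:=\e^{(3/2)^{m+1}},\qquad\gamma_m:=\delta_m^{1/(10r+10)},\qquad K_m:=\gamma_m^{-1/\tau},\qquad s_m:=s_*+2^{-m},$$
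and let $\rho_0:=1/10$, $\rho_{m+1}:=\gamma_m^3$. Starting from $I_0:=I$ and $\cX_0$, we construct approximate solutions $\cX_m$ and compact sets
$$I_{m+1}:=\{b\in I_m:\ \sv(T)\ge\gamma_m\text{ for all divisors $T$ of $\cX_m(b)$ of order}\le K_m\}.$$
Let $\cU_m$ be the $\rho_m$-neighbourhood of $I_m$ in $\Co^n$, and let $I_\infty:=\bigcap_mI_m$.

\begin{proposition}\label{kam}
There are approximate solutions $\cX_m$, holomorphic on $\cU_m$ and real for real $b$, with the following properties.

\noindent i) On $\cU_m$ we have $\|\cX_m-\cX^\circ\|_{s_m}\le\e$ and $\err_{s_m}\cX_m\le\delta_m$.

\noindent ii) On $I_\infty$ they converge in $\|\cdot\|_{s_*}$ to a limit $\cX_\infty$, whose errors vanish and whose divisors are all invertible.

\noindent iii) For $m\le\infty$, each entry of $\cX_m$ agrees on $I_m$ with a real function which is within $\e$ in $C^r(I)$ of the corresponding entry of $\cX^\circ$.
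\end{proposition}

\begin{proof}
Put $\kappa_m:=2^{-m-2}$. For small $\e$ and all $m$, the number $K_m$ is large, $\gamma_m\le1/K_m\le\kappa_m$, and $e^{-K_m\kappa_m}\le\delta_m$. We prove i) by induction, together with
\begin{equation}\label{incr}
\|\cX_{i+1}-\cX_i\|_{s_{i+1}}\le C\gamma_i^{-3}\delta_i\quad\text{on }\cU_{i+1}.
\end{equation}
The case $m=0$ is Proposition \ref{normal} iv). Suppose that $\cX_0,\dots,\cX_m$ have been constructed. Let $i<m$ and $j\le r$. By the Cauchy estimates, within distance $\rho_{i+1}/2$ of $I_{i+1}$ the derivatives of order $j$ of the entries of $\cX_{i+1}-\cX_i$ are bounded by
\begin{equation}\label{cauchy}
C\gamma_i^{-3-3j}\delta_i\le C\delta_i^{7/10},\qquad\text{where}\quad\sum_{i\ge0}\delta_i^{7/10}=o(\e).
\end{equation}
In particular the entries of $\cX_m$ have gradient at most $C$ within distance $\rho_m/2$ of $I_m$. So a divisor of order at most $K_m$ varies by at most $CK_m\rho_{m+1}\le\gamma_m/2$ on a ball of radius $\rho_{m+1}$ centred in $I_{m+1}$. Lemma \ref{step} therefore applies on $\cU_{m+1}$. It gives $\cX_{m+1}$, the bound \eqref{incr} for $i=m$, and an error at most $C\gamma_m^{-5}\delta_m^2\le\delta_{m+1}$. Summing \eqref{incr} gives $\|\cX_{m+1}-\cX^\circ\|_{s_{m+1}}\le\e$.

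ii) Convergence follows from \eqref{incr}, and we pass to the limit in \eqref{errors} entry by entry. A given divisor has order at most $K_m$ for some $m$. Its values at $\cX_m$ and $\cX_\infty$ differ by at most $CK_m\gamma_m^{-3}\delta_m<\gamma_m$, so the latter is invertible.

iii) Take smooth cutoffs $\chi_i$ on $\R^n$, equal to $1$ on $I_i$ and supported within distance $\rho_i/2$ of it, with derivatives of order $j\le r$ bounded by $C\rho_i^{-j}$. By \eqref{cauchy} and the Leibniz rule, the entries of $\cX_0+\sum_{i<m}\chi_{i+1}(\cX_{i+1}-\cX_i)$ have the required property.
\end{proof}

Two more statements are needed. They are proved in \S\ref{secmeas} and \S\ref{secred} respectively.

\begin{proposition}\label{measure}
We have $\meas(I_m\setminus I_{m+1})\le C/K_m$ for all $m$.
\end{proposition}

\begin{proposition}\label{torus}
Let $b\in I_\infty$ and $\cX_\infty(b)=(W,\lambda,\Phi,Z)$. Then $\iota(\theta):=W^+(\theta+J\,\cdot\,)\in\cH$ parametrizes a reducible KAM torus of \eqref{scaled}. The blocks have dimension at most $2n$, and all but finitely many are real symmetric.
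\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal O_\infty$ be the image of $I_\infty$ under $\xi_i=\e^2b_i^2$. By Proposition \ref{measure}, $\meas(I\setminus I_\infty)\le C/K_0=C\e^c$, which gives the bound on the measure. Put $U_\xi:=\e W^+$ and $\omega:=\jj^{(2)}+\mu\lambda$. Since $\mu\lambda^\circ=\omega^{(1)}(\xi)$, Proposition \ref{kam} shows that $u_\xi$ solves \eqref{nls}, satisfies the stated estimates, and has $\omega\cdot\ell\ne0$ for $\ell\ne0$. Reducibility is Proposition \ref{torus}, after multiplying $Y$ by $\e^2$ and $z$ by $\e$.

It remains to see that the torus determines $b$. Along any orbit on it, the coefficients of the quasi-periodic function $v_{\jj_i}(t)$ have moduli $|W_{\hat\ell}|$, with $\pi(\ell)=\jj_i$ and $\eta(\ell)=1$. The largest of these is $W_{\hat e_i}$. By Proposition \ref{kam} iii), the map $b\mapsto(W_{\hat e_i})_{i\le n}$ extends to a map which is $C^1$-close to the identity on the cube $I$. Hence it is injective.
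\end{proof}

\subsection{Measure estimates}\label{secmeas}
We fix $m$ and drop it from $\cX_m,\delta_m,\gamma_m,K_m$. Recall that $e^{-K}\le\delta\le\gamma=K^{-\tau}$. There are infinitely many divisors $T_{BB'}$ of order at most $K$, and we have to reduce them to a short list.

Call $\ell\in\Z^n$ \emph{admissible} for a vertex $x$ if $x+\hat\ell\in\Gamma$. This depends only on $\s_x$, and the admissible vectors parametrize the sector of $x$. Put
\begin{equation}\label{Ex}
\begin{aligned}
E_x(\ell)&:=E(x+\hat\ell)-E(x)\\
&\phantom{:}=(\s_x+\eta(\ell))\,|k_x+\pi(\ell)|^2-\s_x|k_x|^2-\jj^{(2)}\cdot\ell .
\end{aligned}
\end{equation}

\begin{definition}
Two vertices $x,x'$ of the same sign are \emph{$L$-equivalent} if, for each admissible $\ell$ with $|\ell|\le3K$, the integers $E_x(\ell)$ and $E_{x'}(\ell)$ are either equal or both of modulus greater than $L$.
\end{definition}

The next lemma replaces the theory of quasi-T\"oplitz functions. We write $D(x)$ for the entry of $D_\lambda$ at $x$.

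\begin{lemma}\label{compare}
Let $b\in I_m$ and $2K\le L\le1/\gamma$, and let $x,x'$ be $L$-equivalent. Let $\ell$ be admissible, with $|\ell|\le K$ and $|E_x(\ell)|\le K$. Then the blocks $B:=B(x+\hat\ell)$ and $B':=B(x'+\hat\ell)$ satisfy $B-x=B'-x'$. With this identification there is a matrix $M=1+O(\e)$ such that
$$N_{B'}-D(x')=M\big(N_B-D(x)\big)M^{-1}+O(1/L).$$
\end{lemma}

\begin{proof}
Identify both sectors with the set of admissible vectors $\ell'$. In this proof $\Phi,R$ denote restrictions to the sector of $x$, and $\Phi',R'$ restrictions to that of $x'$. By \eqref{defV} the two restrictions of $V=V(W)$ are the same matrix.

The level sets of $E_x$ and $E_{x'}$ at height $E_x(\ell)$ coincide in $\{|\ell'|\le3K\}$. Since $K$ is large, $B$ and its $\Lambda$-neighbourhood lie in $\{|\ell'|\le2K\}$. Hence $B=B'$. Let $P_B$ be the projection onto this block, and $P$ the projection onto the larger set
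$$\mathcal G:=\{\ell':\ |\ell'|\le3K,\ E_x(\ell')=E_{x'}(\ell')\}.$$

The conjugacy equation \eqref{errors} can be written as
$$\mu^{-1}[E,\Phi]=[\lambda\cdot\nu,\Phi]-V\Phi+\Phi(Z+R).$$
So the columns of $[E,\Phi]$ are bounded in $\ell^1$ by a constant. A point outside $\mathcal G$ is either at distance greater than $K$ from $B$, or has an energy which differs from that of $B$ by more than $L-K\ge L/2$. Therefore $\|(1-P)\Phi P_B\|\le C(e^{-K}+1/L)$. The same holds for $\Phi'$. Since $\Phi'^{-1}=\Sigma\Phi'^{\,T}\Sigma$, we obtain
\begin{equation}\label{tails}
\|(1-P)\Phi P_B\|+\|P_B\Phi'^{-1}(1-P)\|\le C/L .
\end{equation}

Let $H:=\diag(\mu^{-1}E_x(\ell')-\lambda\cdot\ell')+V$, which is $D_\lambda+V-D(x)$ on the sector of $x$. Define $H'$ in the same way from $x'$. The two diagonal terms agree on $\mathcal G$, so
$$H'P-PH=(1-P)VP-PV(1-P).$$
Multiply this by $P_B\Phi'^{-1}$ on the left and by $\Phi P_B$ on the right. By \eqref{tails} the right-hand side becomes $O(1/L)$. By \eqref{errors} the left-hand side becomes
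$$\big(N_{B'}-D(x')\big)M-M\big(N_B-D(x)\big)+O(\|R\|+\|R'\|),$$
where $M:=P_B\Phi'^{-1}P\Phi P_B$. Finally $\|R\|,\|R'\|\le\delta\le1/L$, and $M=1+O(\e)$ on $B$.
\end{proof}

Put $L_i:=K^{\beta^i}$, so that $L_0=K$ and $L_{d+3}=1/\gamma$.

\begin{lemma}\label{count}
There are sets of vertices $\mathcal R_0,\dots,\mathcal R_{d+2}$, with $\#\mathcal R_i\le CL_i^{(n+1)(d+2)}$, such that every vertex is $L_{i+1}$-equivalent to an element of $\mathcal R_i$ for some $i$.
\end{lemma}

\begin{proof}
We treat each sign separately. By \eqref{Ex}, $E_x(\ell)=\alpha_\ell\cdot(1,k_x,|k_x|^2)$ with $\alpha_\ell\in\Z^{d+2}$ independent of $x$. The spaces
$$\mathcal V_i(x):=\operatorname{span}\{\alpha_\ell:\ |\ell|\le3K,\ |E_x(\ell)|\le L_i\}\subset\R^{d+2}$$
increase with $i$. Hence $\mathcal V_i(x)=\mathcal V_{i+1}(x)$ for some $i\le d+2$. Extract a basis from the spanning set of $\mathcal V_i(x)$. Label $x$ by $i$, by the vectors $\ell$ of this basis, and by the corresponding integers $E_x(\ell)$. For given $i$ there are at most $C(K^nL_i)^{d+2}$ labels.

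Let $x,x'$ have the same label, so that they share the space $\mathcal V:=\mathcal V_i=\mathcal V_{i+1}$. Let $|\ell|\le3K$. If $\alpha_\ell\in\mathcal V$, then $E_x(\ell)=E_{x'}(\ell)$ by linearity. Otherwise both have modulus greater than $L_{i+1}$. So it suffices to choose one vertex for each label that occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
By Proposition \ref{kam} iii) and Proposition \ref{melnikov}, every divisor of $\cX$ satisfies
\begin{equation}\label{single}
\meas\{b\in I_m:\sv(T)\le t\}\le Ct^{1/r}.
\end{equation}
There are at most $CK^n$ divisors of the first two kinds with order at most $K$. They remove a set of measure at most $CK^n\gamma^{1/r}\le C/K$.

The remaining ones have the form $T_{x,\ell}:=T_{B(x+\hat\ell)B(x)}$ with $|\ell|\le K$. Suppose that $\sv(T_{x,\ell})<\gamma$ at some $b\in I_m$. Since $T_{x,\ell}=\mu^{-1}E_x(\ell)+O(K)$ and $\mu$ is small, we have $|E_x(\ell)|\le K$. Choose $i$ and $x'\in\mathcal R_i$ which is $L_{i+1}$-equivalent to $x$. Apply Lemma \ref{compare} to $\ell$ and to $0$, obtaining matrices $M_\ell$ and $M_0$. The blocks $B(x'+\hat\ell)$ and $B(x')$ are distinct, so $T_{x',\ell}$ is a divisor. Up to $O(1/L_{i+1})$, it is conjugate to $T_{x,\ell}$ by the map $X\mapsto M_\ell XM_0^{-1}$. Hence
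$$\sv(T_{x',\ell})\le C\gamma+C/L_{i+1}\le C/L_{i+1}.$$
We now sum \eqref{single} over $i$, over $x'\in\mathcal R_i$ and over $|\ell|\le K$. Since $L_{i+1}^{1/r}=L_i^{(n+1)(d+3)}$ and $K\le L_i$, all such $b$ lie in a set of measure at most
\[
C\sum_{i=0}^{d+2}K^nL_i^{(n+1)(d+2)}L_{i+1}^{-1/r}\le C\sum_{i=0}^{d+2}L_i^{-1}\le C/K .\qedhere
\]
\end{proof}

\section{The normal form}\label{secnf}

\subsection{The blocks}
\begin{proof}[Proof of Proposition \ref{normal}, i)--iii)]
Note that $|\pi(\ell)|^2=\langle\ell\otimes\ell\rangle$ and $\jj^{(2)}\cdot\ell=\langle\diag\ell\rangle$. All vectors $\ell$ below have $|\ell|\le2n\Lambda$. So the rational symmetric matrices $Q$ that we meet belong to a finite list depending only on $n$ and $\Lambda$. We choose $\mathtt h$ so that, on this list, $\langle Q\rangle=0$ implies $Q=0$.

i) A block with more than $2n$ vertices contains a connected set of $2n+1$ vertices. Among them $n+1$ have the same sign, say $x,x+\hat\ell^1,\dots,x+\hat\ell^n$. The $\ell^i$ are distinct and non-zero. They lie in $\ker\eta$, so they are linearly dependent. After reordering, $\ell^1,\dots,\ell^t$ are independent and $\ell^{t+1}=\sum_{i\le t}c_i\ell^i$. The equality of the energies reads
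$$|\pi(\ell^i)|^2=\s_x\,\jj^{(2)}\cdot\ell^i-2k_x\cdot\pi(\ell^i),$$
and the right-hand side is linear in $\ell^i$. Hence $\langle Q\rangle=0$ for
$$Q:=\ell^{t+1}\otimes\ell^{t+1}-\sum_{i\le t}c_i\,\ell^i\otimes\ell^i .$$
So $Q=0$. The tensors $\ell^i\otimes\ell^h$, $i,h\le t$, are independent, which gives $c_i^2=c_i$ and $c_ic_h=0$ for $i\ne h$. Thus $\ell^{t+1}$ is zero or one of $\ell^1,\dots,\ell^t$, a contradiction.

An edge $x-y=\hat\ell$ with $\s_x=1$ and $\s_y=-1$ gives $|k_x|^2+|k_y|^2=\jj^{(2)}\cdot\ell$. This bounds $k_x$ and proves the second assertion.

ii) The vertices of $B_0$ have energy zero and mutual distance $2$. If $\hat\ell$ is joined to one of them and $\s=\eta(\ell)$, then $0=E(\hat\ell)=\langle\s\,\ell\otimes\ell-\diag\ell\rangle$. This matrix must vanish, which forces $\ell=\s e_i$ for some $i$.

iii) A vertex with $\s_xk_x=\jj_i$ is a translate of $\s_x\hat e_i$, so its block is a translate of $B_0$. Now let $x,y$ lie in one block, with $x-y=\hat\ell\neq0$ and $\s_xk_x=\s_yk_y=k$. If the signs agree, then $\langle\ell\otimes\ell\rangle=|\pi(\ell)|^2=0$, which is impossible. So we may assume $\s_x=1$ and $\s_y=-1$. Then $\pi(\ell)=2k$ and $\jj^{(2)}\cdot\ell=2|k|^2$, so $\langle\ell\otimes\ell-2\diag\ell\rangle=0$. This forces $\ell=2e_i$ and $k=\jj_i$ for some $i$, and the block is a translate of $B_0$.
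\end{proof}

\subsection{The Birkhoff step}
\begin{proof}[Proof of Proposition \ref{normal}, iv)]
For real $b$, the mean of $|\sum_ib_ie^{\ii\theta_i}|^{2q+2}$ is $A(b_1^2,\dots,b_n^2)$. Differentiating in $b_i$ gives the polynomial identity $f^\circ_{\hat e_i}=\lambda_i^\circ b_i$. So the odd vector $F^\circ:=f^\circ-(\lambda^\circ\cdot\nu)W^\circ$ vanishes on $B_0$. It is supported in $\{|\nu_x|\le2q+1\}$, hence within distance $\Lambda$ of $B_0$. By ii), $E$ is a non-zero integer on its support. Put
$$W_0:=W^\circ-\mu E^{-1}F^\circ .$$
This vector is even. Since $EW^\circ=0$ and $\mu\le\e^2$, we get $\mathcal F(W_0,\lambda^\circ)=O(\e^2)$ and $V(W_0)=V^\circ+O(\e^2)$.

If $(V^\circ-Z^\circ)_{xy}\ne0$, then $x,y$ lie in different blocks and $|x-y|\le2q\le\Lambda$. Hence $E(x)\ne E(y)$. For these entries put
$$X_{xy}:=-\mu\,\frac{V^\circ_{xy}}{E(x)-E(y)},$$
and let the others be zero. Then $X=O(\mu)$ is a generator and $[D_{\lambda^\circ},X]=Z^\circ-V^\circ+O(\mu)$. Consequently
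$$e^{-X}(D_{\lambda^\circ}+V(W_0))e^X=D_{\lambda^\circ}+Z^\circ+O(\e^2).$$
All these estimates hold in $\|\cdot\|_{s_*+1}$, and we take $\cX_0:=(W_0,\lambda^\circ,e^X,Z^\circ)$.
\end{proof}

\subsection{Non-degeneracy}
\begin{proof}[Proof of Proposition \ref{melnikov}]
In this proof all constants depend only on $n$ and $q$. In particular they do not depend on $\Lambda$ or $S$.

The polynomials $1,\lambda_1^\circ,\dots,\lambda_n^\circ$ are linearly independent. Indeed $\lambda^\circ(0)=0$, and by \eqref{ome1} the matrix $(-\mathtt k\lambda_i^\circ(e_h))_{i,h}$ has $1$ on the diagonal and $q+1$ elsewhere. Its eigenvalues belong to $\{-q,\ n(q+1)-q\}$, so it is invertible. Let $\mathcal P$ be the set of products of at most $4n^2$ factors $c'+c\cdot\lambda^\circ(b)$, with $(c',c)\in\R\times\R^n$ and $|c'|+|c|=1$. Then $\mathcal P$ is a compact set of non-zero polynomials of degree at most $r$.

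A divisor is a matrix of dimension at most $4n^2$, of the form
$$T=\diag(\mu^{-1}\mathtt p_\alpha-\lambda\cdot\nu_\alpha)+\tilde Z,\qquad\mathtt p_\alpha\in\Z,\quad\nu_\alpha\in\Z^n .$$
Each entry of $\tilde Z$ is a signed sum of at most two entries of $Z$. By \eqref{defV}, the entries of $Z^\circ$ belong to a finite list of polynomials depending only on $n$ and $q$. So $\tilde Z$ is bounded in $C^r(I)$ by a constant, if $c_0\le1$.

Put $w_\alpha:=\mu^{-1}|\mathtt p_\alpha|+|\nu_\alpha|$. For a scalar divisor, $w_\alpha\ge1$ and $\tilde Z=0$. For $T_{BB'}$, the index $\alpha$ is a pair $(x,y)\in B\times B'$, with $\mathtt p_\alpha=E(x)-E(y)$ and $|\nu_\alpha|=|x-y|$. These two vertices are not joined, so $\mathtt p_\alpha\ne0$ or $|\nu_\alpha|>\Lambda$. Hence $w_\alpha\ge\Lambda$. The same bound holds for $N_B$, because no vertex of $B$ is joined to $\hat e_1$.

Let $T'$ be obtained from $T$ by dividing each row by its $w_\alpha$. Then
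$$T'=\diag\Big(\frac{\mu^{-1}\mathtt p_\alpha-\lambda^\circ\cdot\nu_\alpha}{w_\alpha}\Big)+O(c_0+\Lambda^{-1})\quad\text{in }C^r(I).$$
So $\det T'$ is within $O(c_0+\Lambda^{-1})$ of $\mathcal P$. We choose $c_0$ and $\Lambda$ so that Lemma \ref{sublevel} applies to it. Since $T'$ is bounded and $w_\alpha\ge1$, we have $|\det T'|\le C\sv(T')\le C\sv(T)$, and the claim follows.
\end{proof}

\section{Reduction to constant coefficients}\label{secred}

Here we prove Proposition \ref{torus}. The quadruple $(W,\lambda,\Phi,Z)$ is real and satisfies
\begin{equation}\label{exact}
\mathcal F(W,\lambda)=0,\qquad(D_\lambda+V(W))\Phi=\Phi N .
\end{equation}
The map $\iota$ is $O(\e)$-close in $C^1$ to $\theta\mapsto\sum_ib_ie^{\ii\theta_i}e^{\ii\jj_i\cdot\varphi}$, so it is an embedding. Its image is invariant and carries the flow $\dot\theta=\omega$.

\subsection{The phase shift}
Choose one block in each translation class, in such a way that $B_0$ is chosen and $-B$ is chosen whenever $B$ is. This is possible by Proposition \ref{normal} iii): if $-B$ is a translate of $B$, then $x\mapsto\s_xk_x$ is not injective on $B$, so $B$ is a translate of $B_0$. By the same statement, each pair $\alpha=(k,\s)$ occurs in exactly one vertex $(\nu(\alpha),\alpha)$ of the chosen blocks, and $\nu(-\alpha)=-\nu(\alpha)$. Hence
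$$\Psi(\theta):=\Phi(\theta)\diag\big(e^{\ii\nu(\alpha)\cdot\theta}\big)$$
is an analytic family of linear symplectic maps of $\cH$, provided the $\nu(\alpha)$ are bounded. We ensure this by requiring each chosen block other than $B_0$ to contain a vertex with $\nu_x=0$.

The Fourier coefficients of the column $\alpha$ of $\Psi(\theta)$ form the column $(\nu(\alpha),\alpha)$ of $\Phi$. So \eqref{exact} gives
$$\big(\ii\omega\cdot\partial_\theta+\mathcal L(\theta)\big)\Psi(\theta)=\Psi(\theta)\Omega,\qquad\Omega:=\bigoplus_{B\text{ chosen}}\mu N_B .$$
Thus the substitution $h=\Psi(\omega t)w$ turns the linearized equation into
\begin{equation}\label{const}
\dot w=\ii\Omega w .
\end{equation}
The block $B_0$ acts on $\cH_S$ and the others act on $\cH_{S^c}$. By Proposition \ref{normal} i) they have dimension at most $2n$, and on all but finitely many the sign is constant. On these, $N^\dagger=N$ says that $N_B$ is symmetric.

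\subsection{Symplectic coordinates}
Equation \eqref{eqW} is invariant under shifts of $\theta$, so $(D_\lambda+V(W))(\zeta\cdot\nu)W=0$ for all $\zeta$. By \eqref{exact}, the vector $\Phi^{-1}(\zeta\cdot\nu)W$ lies in the kernel of $N$. It is therefore supported in $B_0$, because the other blocks of $N$ in $\Gamma_0$ are invertible. This means that
$$\partial_{\theta_i}\iota(\theta)=\Psi(\theta)t_i,\qquad i=1,\dots,n,$$
with constant, linearly independent vectors $t_i\in\cH_S$. The form $\iota^*\varpi$ is exact and has constant coefficients $\varpi(t_i,t_h)$, so it vanishes. We can thus complete the $t_i$ to a basis of $\cH_S\cong\R^{2n}$ by vectors $t_i'$ with $\varpi(t'_i,t'_h)=0$, $\varpi(t'_i,t_i)=1$, and $\varpi(t'_i,t_h)=0$ for $i\ne h$. Put
$$v=\iota(\theta)+\Psi(\theta)w,\qquad w=\sum_iy_it'_i+z,\qquad y\in\R^n,\quad z\in\cH_{S^c}.$$
At $(\theta,0,0)$ the differential of this map is the isomorphism
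\begin{equation}\label{diff}
(\theta',y',z')\mapsto\Psi(\theta)\Big(\sum_i\theta'_it_i+\sum_iy'_it'_i+z'\Big).
\end{equation}
Since $\iota$ is an embedding of a compact manifold, $(\theta,y,z)$ are analytic coordinates near the torus. Using that $\Psi$ is symplectic, we compute the primitive $\frac12\varpi(v,dv)$ of $\varpi$:
$$\tfrac12\varpi(v,dv)=\tfrac12\varpi(\iota,d\iota)+\tfrac12\,d\big(\varpi(\iota,\Psi w)\big)+\sum_iY_i\,d\theta_i+\tfrac12\varpi(z,dz),$$
where
$$Y_i:=y_i+\tfrac12\varpi\big(\Psi w,(\partial_{\theta_i}\Psi)w\big).$$
The first two terms are closed, so
$$\varpi=\sum_idY_i\wedge d\theta_i+\ii\sum_{k\in S^c}dz_k\wedge d\bar z_k .$$
As $Y-y$ is quadratic in $(y,z)$, the functions $(\theta,Y,z)$ are symplectic coordinates near the torus, which is $\{Y=0,\ z=0\}$. Along the torus the differential of this chart is still \eqref{diff}. So the linearized equation in these coordinates is \eqref{const}, and its restriction to $\cH_{S^c}$ has the form required by Definition \ref{reducible}. This proves Proposition \ref{torus}. \qed

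\appendix
\section{Sublevel sets}

The following estimate is classical, cf.\ \cite{Ru}.

\begin{lemma}\label{sublevel}
Let $\mathcal P$ be a compact set of non-zero real polynomials on $\R^n$ of degree at most $r$. There are $c,C>0$, depending only on $\mathcal P$ and $r$, such that every real function $\phi$ within distance $c$ of $\mathcal P$ in $C^r(I)$ satisfies
$$\meas\{b\in I:|\phi(b)|\le t\}\le Ct^{1/r}\qquad\text{for all }t>0 .$$
\end{lemma}

\begin{proof}
By compactness it suffices to treat small $t$ and functions $\phi$ close to a single $P\in\mathcal P$. If $P$ is constant, the set is empty. Otherwise let $j\ge1$ be its degree, and choose a unit vector $e$ for which $\partial_e^jP$ is a non-zero constant. Then $|\partial_e^j\phi|\ge c'>0$ on $I$ for all $\phi$ near $P$.

A line parallel to $e$ meets $I$ in a segment. If the sublevel set has length $l>0$ on this segment, it contains $j+1$ points at mutual distance at least $l/j$. The divided difference of $\phi$ at these points has modulus at most $(j+1)\,t\,(j/l)^j$. By the mean value theorem it has modulus at least $c'/j!$. Hence $l\le Ct^{1/j}\le Ct^{1/r}$, and we conclude by Fubini's theorem.
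\end{proof}

\end{document}
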